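\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\area}{\operatorname{area}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Permutable entire functions: a short proof]{A short proof of a theorem on the Julia sets of permutable entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benini, Rippon and Stallard proved that two permutable transcendental entire functions have the same Julia set if neither has a simply connected fast escaping wandering domain. The main step concerns multiply connected wandering domains, and their proof of it rests on the structure theory of these domains. We give a short proof of this step from classical facts, chiefly Montel's theorem, Harnack's inequality and the mean value inequality.
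\end{abstract}

\maketitle

\section{Introduction}

For a transcendental entire function $f$, we write $F(f)$ for the \emph{Fatou set}, the largest open set on which the iterates $f^n$ form a normal family, and $J(f)=\C\setminus F(f)$ for the \emph{Julia set}. A component of $F(f)$ is a \emph{Fatou component}, and it is a \emph{wandering domain} if its forward images lie in pairwise different Fatou components. See \cite{Be} for the basic theory.

We call $f$ and $g$ \emph{permutable} if $f\circ g=g\circ f$. Permutable rational maps of degree at least two have a common Julia set, by classical work of Fatou \cite{Fa} and Julia \cite{Ju}. The corresponding question for transcendental entire functions is recorded as open in the survey \cite{BR}. The usual approach, which is Fatou's, is to show that $g$ maps $F(f)$ into itself. Baker \cite{Ba84} did this for the Fatou components in which $f^n$ does not tend to $\infty$. Bergweiler and Hinkkanen reached all the components outside the \emph{fast escaping set} $A(f)$, whose definition is recalled in Section~\ref{proof}.

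\begin{theorem}[\cite{BH}, Theorem 2]\label{BHthm}
Two permutable transcendental entire functions $f$ and $g$ with $A(f)\subset J(f)$ and $A(g)\subset J(g)$ satisfy $J(f)=J(g)$.
\end{theorem}

Every multiply connected Fatou component is a wandering domain \cite{Ba84} and lies in $A(f)$ \cite{RS05}, so Theorem~\ref{BHthm} says nothing about functions with such components. Benini, Rippon and Stallard removed this restriction. Their theorem is the subject of this note.

\begin{theorem}[\cite{BeRS}, Theorem 1.3]\label{main}
Suppose that the transcendental entire functions $f$ and $g$ are permutable, and that neither has a simply connected wandering domain contained in its fast escaping set. Then $J(f)=J(g)$.
\end{theorem}

Later, Tsantaris \cite{Ts} proved a version of Theorem~\ref{BHthm} for quasiregular maps, and Ferreira \cite{Fe} extended Theorem~\ref{main} to meromorphic functions with finitely many poles. For entire functions, the only earlier proof of Theorem~\ref{main} that we know is the original one. It uses three results of Bergweiler, Rippon and Stallard \cite{BRS} on a multiply connected wandering domain $U$: the images of any open subset of $U$ contain large annuli, certain maximal annuli absorb all compact subsets of $U$, and orbits in $U$ satisfy a lower bound in terms of the maximum modulus. These are combined with estimates of winding numbers and hyperbolic lengths.

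Our proof needs none of these results or estimates. If $g(U)$ meets $J(f)$, then, as in \cite{BeRS}, some map $h=f^N\circ g$ sends a small disc $V\subset U$ back into $U$. We observe that $f^n(V)$ then misses the points where $h$ attains its maximum modulus on a suitable circle. One such omitted value lets us apply Montel's theorem, which shows that $\log|f^n|$ is asymptotically constant near the centre of $V$. The mean value inequality shows that this is impossible in a multiply connected component.

This last fact is proved in Section~\ref{background}. In Section~\ref{proof} we prove Theorem~\ref{main} in the sharper form also given in \cite{BeRS}. For components outside $A(f)$ we keep the argument of Bergweiler and Hinkkanen, as \cite{BeRS} does.

\section{Background on multiply connected wandering domains}\label{background}

Throughout, $f$ is a transcendental entire function. We put $M(r,\phi)=\max_{|z|=r}|\phi(z)|$. For every transcendental entire function $\phi$,
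\begin{equation}\label{growth}
\frac{\log M(r,\phi)}{\log r}\to\infty\quad\text{as } r\to\infty.
\end{equation}
We also use the standard facts that $J(f)$ is infinite and has the following property; see \cite[Lemma~2.2]{Ba84} or \cite{Be}.

\begin{lemma}[Blowing up property]\label{blow}
Every $w\in\C$, with at most one exception, has the following property: if an open set $G$ meets $J(f)$, then $w\in f^n(G)$ for all large $n$.
\end{lemma}

For the rest of this section, $U$ is a multiply connected Fatou component of $f$. Fix a polygonal Jordan curve $\gamma\subset U$ whose interior $D$ is not contained in $U$. Since $D$ is connected and meets $U$, it meets $\partial U\subset J(f)$. Put
\[
m_n=\min_{z\in\gamma}|f^n(z)|.
\]
The next lemma is due to Baker \cite{Ba84}; we include its proof.

\begin{lemma}[Escape]\label{escape}
We have $f^n\to\infty$ locally uniformly in $U$, and $f^n(D)\supset\{w:|w|<m_n\}$ for all large $n$.
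\end{lemma}

\begin{proof}
Lemma~\ref{blow} and the maximum principle give $\max_\gamma|f^n|\to\infty$. So no subsequence of $(f^n)$ has a finite limit function in $U$, and the first claim follows by normality. In particular $m_n\to\infty$, so by Lemma~\ref{blow} the open set $f^n(D)$ meets the disc $\{w:|w|<m_n\}$ for large $n$. Its boundary lies in $f^n(\gamma)$, which misses this disc. Hence $f^n(D)$ contains the disc.
\end{proof}

Given $a\in U$, define for large $n$
\begin{equation}\label{def}
r_n=|f^n(a)|\quad\text{and}\quad u_n=\frac{\log|f^n|}{\log r_n}.
\end{equation}
Then $u_n(a)=1$, and on each relatively compact subdomain of $U$ the function $u_n$ is positive and harmonic once $n$ is large. By Harnack's inequality, for each compact set $K\subset U$ there is a constant $C$ such that
\begin{equation}\label{harnack}
|f^n(z)|\le r_n^{\,C}\quad\text{for $z\in K$ and all large $n$}.
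\end{equation}
It follows that every subsequence of $(u_n)$ has a further subsequence that converges locally uniformly in $U$ to a harmonic function.

The functions $u_n$ come from \cite[Theorem~1.1]{BRS}, where they are shown to converge to a non-constant limit. We need only the following weaker statement, which can be proved directly.

\begin{lemma}[No constant limit]\label{nonconst}
There is no neighbourhood of $a$ on which $u_n\to1$.
\end{lemma}

\begin{proof}
Suppose that there is one. By the identity theorem for harmonic functions, every limit function of $(u_n)$ equals $1$ throughout $U$. Thus
\begin{equation}\label{flat}
\log|f^n|=(1+o(1))\log r_n\quad\text{uniformly on compact subsets of $U$}.
\end{equation}
By Lemma~\ref{escape} and the maximum principle, $M(m_n,f)\le\max_\gamma|f^{n+1}|$ for large $n$. Applying \eqref{flat} on $\gamma$, and then \eqref{growth}, we obtain
\begin{equation}\label{ratio}
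\frac{\log r_{n+1}}{\log r_n}\ge(1+o(1))\frac{\log M(m_n,f)}{\log m_n}\to\infty.
\end{equation}

Choose $b\in U$ so close to a point of $D\cap\partial U$ that some open disc $\Delta$ centred at $b$ contains that point and has closure in $D$. Then $\Delta$ meets $J(f)$, so $f^k(\Delta)$ meets $U$ for some $k\ge1$, by Lemma~\ref{blow}. Take a closed disc $W\subset\Delta$ with $f^k(W)\subset U$, and put $\theta=\area W/\area\Delta>0$.

The maximum principle in $D$, with \eqref{flat} on $\gamma$, gives
\[
\log|f^n|\le(1+o(1))\log r_n\quad\text{uniformly on }\Delta.
\]
On the other hand, \eqref{flat} on the compact set $f^k(W)$, with \eqref{ratio}, gives
\[
\log|f^n|=\log|f^{n-k}\circ f^k|=(1+o(1))\log r_{n-k}=o(\log r_n)\quad\text{uniformly on }W.
\]
Since $\log|f^n|$ is subharmonic, we conclude that
\[
\log|f^n(b)|\le\frac1{\area\Delta}\iint_\Delta\log|f^n|\,dx\,dy\le(1-\theta+o(1))\log r_n.
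\]
This contradicts \eqref{flat} at $b$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Fix $R>\min_{z\in J(f)}|z|$. The fast escaping set, which does not depend on $R$, is
\[
A(f)=\{z:\text{for some }L\in\N,\ |f^{n+L}(z)|>M(R,f^n)\text{ for all }n\in\N\}.
\]
As in \cite{BeRS}, let $F^*(f)$ be what remains of $F(f)$ after removing the simply connected wandering domains contained in $A(f)$. We prove the following.

\begin{theorem}[\cite{BeRS}, Theorem 3.1]\label{precise}
If the transcendental entire functions $f$ and $g$ are permutable, then $F^*(f)\subset F(g)$ and $F^*(g)\subset F(f)$.
\end{theorem}

This contains Theorem~\ref{main}, whose hypothesis says exactly that $F^*(f)=F(f)$ and $F^*(g)=F(g)$.

We quote three facts about $A(f)$, all of which are also quoted in \cite{BeRS}.
\begin{itemize}
\item[(A1)] $J(f)\subset\overline{A(f)}$; see \cite[Lemma~3]{BH}.
\item[(A2)] A Fatou component that meets $A(f)$ is a wandering domain contained in $A(f)$; see \cite[Theorem~1.2 and Corollary~4.2]{RS12}.
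\item[(A3)] If $g$ is a transcendental entire function permutable with $f$, then $g^{-1}(A(f))\subset A(f)$; see \cite[Theorem~5]{BH}.
\end{itemize}
In the next two propositions, $g$ is any transcendental entire function permutable with $f$. The first is due to Bergweiler and Hinkkanen.

\begin{proposition}[Components outside $A(f)$]\label{slow}
If a Fatou component $U$ of $f$ is disjoint from $A(f)$, then $g(U)\subset F(f)$.
\end{proposition}

\begin{proof}
The open set $g(U)$ misses $A(f)$ by (A3), so it misses $J(f)$ by (A1).
\end{proof}

\begin{proposition}[Multiply connected components]\label{key}
If a Fatou component $U$ of $f$ is multiply connected, then $g(U)\subset F(f)$.
\end{proposition}

\begin{proof}
Suppose that the open set $g(U)$ meets $J(f)$. By Lemma~\ref{blow}, $f^N(g(U))$ meets $U$ for some $N\ge1$. The function $h=f^N\circ g$ is transcendental and commutes with $f$, and there is a closed disc $V\subset U$ with $h(V)\subset U$. Let $a$ be the centre of $V$, and define $r_n$ and $u_n$ by \eqref{def}. By \eqref{harnack} with $K=h(V)$,
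\begin{equation}\label{small}
|h(f^n(z))|=|f^n(h(z))|\le r_n^{\,C}\quad\text{for $z\in V$ and all large $n$}.
\end{equation}

Choose $w_n$ with $|w_n|=r_n$ and $|h(w_n)|=M(r_n,h)$. For large $n$ we have $|h(w_n)|>r_n^{\,C}$ by \eqref{growth}, so $w_n\notin f^n(V)$ by \eqref{small}. Also $0\notin f^n(V)$ for large $n$, by Lemma~\ref{escape}. Thus, from some $n$ onwards, the holomorphic functions $f^n/w_n$ omit $0$ and $1$ in $V$. By Montel's theorem they are equicontinuous at $a$ in the spherical metric. They all have modulus $1$ at $a$, so on a fixed neighbourhood of $a$ we have
\[
\tfrac12\,r_n\le|f^n|\le2r_n\quad\text{for all large }n.
\]
Hence $u_n\to1$ on this neighbourhood, contrary to Lemma~\ref{nonconst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
Let $U$ be a component of $F^*(f)$. By (A2), $U$ is either multiply connected or disjoint from $A(f)$. Each iterate $g^k$ is a transcendental entire function permutable with $f$, so Proposition~\ref{slow} or Proposition~\ref{key}, applied to $g^k$, gives $g^k(U)\subset F(f)$. The iterates of $g$ therefore omit the infinite set $J(f)$ in $U$, and $U\subset F(g)$ by Montel's theorem. The other inclusion follows by symmetry.
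\end{proof}

Because we applied the propositions to every $g^k$, we did not need to know what kind of component contains $g(U)$. That information is part of \cite[Proposition~3.3]{BeRS}, and we finish by recovering it.

\begin{corollary}[Multiple connectivity is preserved]
In Proposition~\ref{key}, the Fatou component of $f$ containing $g(U)$ is multiply connected.
\end{corollary}

\begin{proof}
Suppose that this component $U'$ is simply connected, and take $\gamma$ and $D$ as in Section~\ref{background}. Since $g(\gamma)\subset U'$, the argument principle gives $g(D)\subset U'$. Then $g(f^n(D))=f^n(g(D))\subset F(f)$ for every $n$. The sets $f^n(D)$ cover $\C$, by Lemma~\ref{escape}, so $g$ omits $J(f)$. This contradicts Picard's theorem.
\end{proof}

The method does not reach simply connected wandering domains in $A(f)$. In such a domain $|f^n|/r_n$ is bounded away from $0$ and $\infty$ on compact sets for large $n$, by a distortion estimate of Baker \cite{Ba88} (see \cite[Lemma~4.1]{RS12}). The proof of Proposition~\ref{key} derives an estimate of just this kind, and in the simply connected case it yields no contradiction.

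\end{document}
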